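# A product formula for lozenge tilings of rigid regions with zigzag boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Fischer proved two product formulas, conjectured by Ciucu and Krattenthaler, for the lozenge tilings of hexagons with two adjacent corners cut off along zigzag lines. We show that a general law lies behind these formulas. From the sides of a polygon with zigzag walls we read off three partitions of an integer $d$. If the squares of all their parts add up to $d^2+2$, and a mild irreducibility condition holds, then the number of tilings is an explicit product, up to powers of 2 and 3. The proof identifies this number with a determinant attached to a rigid Fuchsian system. As an application we obtain an exact product formula for a new three-parameter family of regions.

## 1. Introduction

Proctor [20] counted the lozenge tilings of a hexagon with one corner cut off along a zigzag line. Ciucu and Krattenthaler [6] cut off two corners, and also considered weighting the lozenges along a cut by $1/2$. Some of the resulting regions had product formulas, while others, very similar in appearance, did not seem to have any. Their two most intricate formulas remained conjectures until Ciucu and Fischer [5] extended them to a four-parameter family and proved them by graphical condensation. Other families with zigzag boundaries are treated in [2][4][21][23], and related questions are collected in [16].

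These results concern one family at a time, and often the formula has to be guessed before it can be proved. They do not tell us how to recognize a region that has a product formula.

In this paper we give a criterion that can be checked by looking at the sides of the region, together with a procedure that writes down the product. It applies to regions with any number of sides. It covers regions of [4][5][6][20], and it separates the weightings of adjacent corners for which formulas were found in [6] from those for which none was. The criterion is sufficient, and we do not claim it is necessary. In general our formula leaves the exponents of 2 and 3 undetermined. When the number of tilings is a polynomial in a parameter, it gives the complete factorization of that polynomial.

Several ideas come from earlier work. Splitting an adjacency matrix by symmetries underlies [3] and [15]. Tilings are related to sheaves on the projective plane in [8] and [19], and Klyachko [14] described toric bundles by filtrations. Our determinants are the Schlesinger determinants of Jimbo and Miwa [12]; for their relation to Barnes' function in rank two see [1]. The reduction procedure is Katz's [13]. We use its quiver form [9][10][17] and its description by the Laplace transform [11][24].

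## 2. Statement of the results

We take the vertices of the triangular lattice to be the points of $\mathbb Z^3$ with coordinate sum $\nu$. The unit triangle with vertices $b+e_1,b+e_2,b+e_3$ is *black*, of degree $b$. The one with vertices $w-e_1,w-e_2,w-e_3$ is *white*, of degree $w$. The three lines $x_i=x_j$ are called *mirrors*.

A *walled polygon* is a polygon $\Omega$ with simply connected interior, whose boundary may touch itself at isolated points, and which satisfies the following conditions.

- Its edges are *sides*, which are segments of lattice lines, and *walls*, which are segments of mirrors ending at lattice vertices or at midpoints of unit edges. There is at least one wall, and each wall has a sign $\varepsilon=\pm1$.
- The interior angle between two sides is $120^\circ$, $240^\circ$ or $300^\circ$.
- The angle between a side and a wall is $90^\circ$ or $150^\circ$. In the first case the side is called *normal*.
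- Two walls can meet only at an angle of $60^\circ$, and then they have the same sign.

The region to be tiled consists of the unit triangles contained in $\Omega$ and those bisected by positive walls. A lozenge is a pair of these whose common edge meets the interior of $\Omega$. Lozenges lying along a wall have weight $1/2$, and all others have weight 1. Thus a negative wall produces a plain zigzag boundary, and a positive wall a weighted one. Let $\operatorname{M}(\Omega)$ be the weighted count of tilings. We call $\Omega$ *balanced* if the region has equally many black and white triangles.

Let $\Gamma\subset S_3$ be generated by the reflections in the walls. If $|\Gamma|=2$, we choose coordinates so that the mirror is $x_1=x_2$ and $\nu=0$. If $\Gamma=S_3$, we translate along $(1,1,1)$ to make $\nu$ even, and equal to 0 if two walls meet. Gluing the copies $\gamma\Omega$, $\gamma\in\Gamma$, along their walls gives a triangulated surface $\tilde\Omega$, which may overlap itself in the plane.

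We call $\Omega$ *irreducible* if every ordered pair of distinct triangles of $\tilde\Omega$ over the same plane triangle can be moved in parallel, through adjacent triangles, to a pair $(t,t')$ of one of two kinds:

- both are white, and $t'$ has a neighbor in a direction in which $t$ has none;
- both are black, and $t$ has a neighbor in a direction in which $t'$ has none.

This is automatic if $\tilde\Omega$ does not overlap itself.

**The three lists.** At each $240^\circ$ corner add a side of length zero, on the third lattice line through that corner. A side on a line $x_i=c$ has *position* $c$. A normal side has the color of the unit triangles along it. We form three lists of *blocks*, each block having a height $k$ and a multiplicity $\mu$.

1. Use all sides if $\Gamma=S_3$, and the sides on lines $x_3=c$ if $|\Gamma|=2$. A side that is not normal gives two pairs $(c,k)$, with $k=c$ and $k=c+1$. A normal side gives one of these two: the one with $(-1)^k=\varepsilon$ if it is black, and with $(-1)^k=-\varepsilon$ if it is white. Equal pairs form a block, and $\mu$ is their number. Let $d$ be the total number of pairs.
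2. The second list has heights $0$ and $1$. Their multiplicities are the numbers of pairs in the first list with odd and with even $k$, respectively.
3. If $|\Gamma|=2$, each remaining side gives the pair $(c,c)$, and equal pairs form a block. If $\Gamma=S_3$, the heights are $0,1,2$, with multiplicities $\frac{d+j}3,\frac{d-2j}3,\frac{d+j}3$, where $j$ is the number of corners between two walls.

Empty blocks are omitted. The multiplicities in each list form a partition of $d$. Define the *defect* by
$$\delta(\Omega)=1+\tfrac12\Big(d^2-\sum_{\text{all blocks}}\mu^2\Big).\tag{2.1}$$

Put $e=2$ for the first two lists. For the third put $e=1$ if $|\Gamma|=2$ and $e=3$ otherwise. Let $k^\circ\equiv k \pmod e$, where $0\le k^\circ<e$ if $e\le2$, and $\nu/2\le k^\circ<\nu/2+3$ if $e=3$. Order each list by increasing $k^\circ$, breaking ties by decreasing $c$. Give each block the *label* $\ell=(\theta,n,\omega)$, where
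$$\theta=\frac{k^\circ}e,\qquad n=\frac{k-k^\circ}e,\qquad \omega=\sum_{\text{later blocks of its list}}\mu-\sum_{\text{earlier blocks of its list}}\mu .\tag{2.2}$$
Subtract a constant from the $\theta$'s of the third list so that $\sum\mu\theta=0$. Perturb the $\omega$'s slightly, so that $\sum\mu\omega=0$ is the only rational linear relation between them.

**The product.** Write $(z)_k=\Gamma(z+k)/\Gamma(z)$ for $k\in\mathbb Z$. Define $H(z,n)$ for $n\in\mathbb Z$ by
$$H(z,0)=1,\qquad H(z,n+1)=(z+1)_n\,H(z,n).$$
Thus $H(0,n)=0!\,1!\cdots(n-1)!$ for $n>0$. With an auxiliary variable $h$, set $[\ell]=H(\theta+h\omega,n)$ if $\omega>0$, and $[\ell]=[-\ell]$ if $\omega<0$.

As long as $d>1$, perform the following step. Choose a block of maximal multiplicity in each list, with labels $\ell_i$ and multiplicities $\mu_i$. Put $\lambda=\ell_1+\ell_2+\ell_3$ and $\Delta=\mu_1+\mu_2+\mu_3-d$, and record the factor
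$$[\lambda]^{\Delta}\prod_{i=1}^3\ \prod_{\text{other blocks }\ell\text{ of list }i}\left(\frac{[\ell-\ell_i+\lambda]}{[\ell-\ell_i]}\right)^{\mu(\ell)}.\tag{2.3}$$
Then subtract $\lambda$ from each $\ell_i$, subtract $\Delta$ from each $\mu_i$ and from $d$, and add $\lambda$ to all labels of the third list. Let $\Pi(\Omega)$ be the absolute value of the limit, as $h\to0$, of the product of the recorded factors.

**Theorem 2.1.** *Let $\Omega$ be a balanced irreducible walled polygon with $\delta(\Omega)=0$. Then the procedure ends at $d=1$, the limit exists, and*
$$\operatorname{M}(\Omega)=2^a3^b\,\Pi(\Omega)\tag{2.4}$$
*for some integers $a$ and $b$. If $|\Gamma|=2$, one can take $b=0$.*

**Remark 1.** Take a $60^\circ$ sector of the regular hexagon of side $2r$, bounded by two negative walls. Its tilings are the cyclically symmetric transpose complementary plane partitions. Here $d=2$, and one step gives
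$$\Pi=\big|H(-\tfrac56,r)\,H(-\tfrac13,-r)\,H(-\tfrac13,r)\,H(-\tfrac16,r)\big/H(-\tfrac12,2r)\big|.$$
For $r=3$ this is $11\cdot2^{15}3^{-21}$, and there are 11 tilings.

The region $D_{x,y,m}$ of [5] is a pentagon with a symmetric notch and unequal lower sides. The criterion shows that these two features can be exchanged. Let $N_{s,y,m}$ have a horizontal base of length $y+m$, and southwestern and southeastern sides of length $s$. From their upper ends rise unweighted zigzag lines with $y$ and $m$ bumps. These are joined by a notch, whose left and right sides have lengths $s-m$ and $s-y$.

**Theorem 2.2.** *For positive integers $y\ne m$ and $s>\max(y,m)$,*
$$\operatorname{M}(N_{s,y,m})=\prod_{i=0}^{y-1}\frac1{(2i+1)!!}\ \prod_{i=0}^{m-1}\frac1{(2i+1)!!}\ \prod_{j\in\mathbb Z}\Big(s+\frac j2\Big)^{o_j},\tag{2.5}$$
*where*
$$\sum_j o_jq^j=\frac{q^{2y+2m+5}+q^{2-y-m}}{(1-q^2)(1-q^3)}+\frac{q^{2m-y+3}+q^{2y-m+3}}{(1-q)(1-q^3)}+\frac{q^2-q^{y+m+3}-q^{m-y+2}-q^{y-m+2}}{(1-q)(1-q^2)}.\tag{2.6}$$

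For example, $\operatorname{M}(N_{s,2,1})=(2s-1)(s+1)(s+2)(s+3)/6$.

## 3. A vector bundle attached to a region

Fix a prime $p\nmid|\Gamma|$. Let $\mathfrak o$ be $\mathbb Z_{(p)}$ if $|\Gamma|=2$, and the localization of $\mathbb Z[e^{2\pi i/3}]$ at a prime above $p$ otherwise. Let $\mathbb F$ be its residue field.

Let $W$ be the $\mathfrak o$-module generated by symbols $[\gamma,t]$, where $\gamma\in\Gamma$ and $t$ is a white triangle meeting the interior of $\Omega$. The relations are $[\gamma s,t]=\varepsilon[\gamma,t]$ whenever $t$ is bisected by a wall with reflection $s$ and sign $\varepsilon$. Define $B$ in the same way from the black triangles. These are $\mathbb Z^3$-graded $\Gamma$-modules, with bases indexed by the triangles of $\tilde\Omega$.

Define $K:W\to B$ by $K[\gamma,t]=\sum[\gamma,t']$, summed over the neighbors $t'$ of $t$ in $\Omega$. If $t$ is bisected, add the term $\varepsilon[\gamma s,t'']$, where $t''$ is its neighbor across an edge not bisected by that wall. Then $K$ is an equivariant signed adjacency matrix of $\tilde\Omega$. Around any one vertex the signs can be removed by changing signs of basis vectors. Write $K=K_1+K_2+K_3$, where $K_k$ crosses the edges on which $x_k$ is constant.

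**Lemma 3.1.** *In the bases of orbit sums, the restriction $K^\Gamma:W^\Gamma\to B^\Gamma$ has determinant $\pm2^a\operatorname{M}(\Omega)$ for some integer $a$.*

*Proof.* Triangles bisected by negative walls give no invariants. Divide by 2 the rows belonging to bisected black triangles. The result is the weighted adjacency matrix of the dual graph of our region. All bounded faces of this plane graph are hexagons, so all perfect matchings have the same sign. $\square$

For a vertex $f$ of $\tilde\Omega$, let $T_f$ be the map from the span of the white triangles at $f$ to the span of the black triangles at $f$ whose component from degree $f+e_i$ to degree $f-e_j$ is $\operatorname{sgn}(i,j,k)K_k$. Here $\{i,j,k\}=\{1,2,3\}$, and the component is 0 if $i=j$. The image $U_f$ is a direct summand. It has rank 2 if $f$ is interior, and rank $\lfloor r/2\rfloor$ if $f$ is a boundary vertex with $r$ triangles. By our conditions on the angles, $2\le r\le5$.

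Put $U=\bigoplus U_f$, with $U_f$ in degree $f$. Let $\alpha_i:W\to U$ send a triangle of degree $w$ to its image under $T_f$, where $f$ is its vertex $w-e_i$. Let $\beta_j:U\to B$ take the component of degree $f-e_j$ of an element of $U_f$. Then $\beta_j\alpha_i=\operatorname{sgn}(i,j,k)K_k$ and $\beta_i\alpha_i=0$. We therefore have a $\Gamma$-equivariant complex on $\mathbb P^2_{\mathfrak o}$:
$$W\otimes\operatorname{sgn}\otimes\mathcal O(-2)\xrightarrow{\ \sum x_i\alpha_i\ }U\otimes\mathcal O(-1)\xrightarrow{\ \sum x_j\beta_j\ }B\otimes\mathcal O.\tag{3.1}$$

Since $r\ge2$, each $\alpha_i$ is injective and each $\beta_j$ is surjective over $\mathbb F$. The locus where one of the maps in (3.1) drops rank is closed and torus invariant, and it misses the three fixed points. Hence it is empty, and the middle cohomology $E$ is a vector bundle.

Let $Y$ be the line $x_1+x_2+x_3=0$.

**Lemma 3.2.** $H^0(Y,E)^\Gamma=\ker K^\Gamma$ *and* $H^1(Y,E)^\Gamma=\operatorname{coker}K^\Gamma$.

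*Proof.* On $Y$, the terms of (3.1) have cohomology only in $H^1$ of the first and $H^0$ of the third. These are $W$ and $B$, because $H^1(Y,\mathcal O(-2))$ is the sign representation. Following the Čech class $1/(x_1x_2)$ through the complex shows that the map between them is $\pm(\beta_1-\beta_3)(\alpha_2-\alpha_3)=\mp K$. Taking invariants is exact. $\square$

Let $V$ be the fiber of $E$ at $(1,1,1)$, that is, the middle homology of $W\otimes\operatorname{sgn}\to U\to B$. The generators whose $i$-th degree is at most $c$ span a subcomplex. The associated graded complex is a fiber of (3.1) on the line $x_i=0$, so it has only middle homology, and this is free. We obtain three increasing filtrations $F^i_cV$ with free quotients $\operatorname{gr}^i_cV$.

Multiply each generator of degree $g$ by the monomial $x^g$. This identifies $E$, away from the three fixed points, with a sheaf of $V$-valued homogeneous functions of degree $\nu-1$. They are regular off the coordinate lines, and along $x_i=0$ they are generated by the spaces $x_i^cF^i_cV$.

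**Lemma 3.3.** (a) *The rank of $\operatorname{gr}^i_cV$ is the number of sides of $\tilde\Omega$ on the line $x_i=c$.*

(b) *On $\operatorname{gr}^3_cV$, the reflection $(12)$ has eigenvalues $1$ and $-1$ for each pair of sides that it interchanges. For each side that it preserves, it has eigenvalue $-\varepsilon$ if the side is black and $\varepsilon$ if it is white.*

(c) *If $\Gamma=S_3$, a 3-cycle has trace $-j$ on $V$.*

*Proof.* (a) The rank is the Euler characteristic of the graded complex. It is the sum, over the vertices $f$ on the line, of $\operatorname{rank}U_f$ minus half the number of triangles at $f$ with an edge on the line. The summand is $1/2$ at each end of a side on the line, 1 at a side of length zero on the line, and 0 otherwise.

(b) Compute the trace in the same way. Only the points where a wall meets the line contribute. At the midpoint of a unit edge, a black triangle contributes $-\varepsilon$ and a white one contributes $\varepsilon$. At an interior vertex or a $300^\circ$ corner, $U_f$ has trace 0. At a vertex on a black side, $U_f$ is spanned by the image of the middle white triangle and has trace $-\varepsilon$. On a white side, it is spanned by the middle black triangle and has trace $\varepsilon$.

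(c) The only fixed cells are the $j$ vertices where walls meet. At each of them $U_f$ is the two-dimensional irreducible representation. $\square$

**Lemma 3.4.** *If $\Omega$ is irreducible, every endomorphism of $V\otimes\mathbb F$ preserving the three filtrations is a scalar.*

*Proof.* Such an endomorphism acts on $E\otimes\mathbb F$ away from three points, hence everywhere. It lifts uniquely to an endomorphism of (3.1). This is the standard lemma on monads [18, II.4.1.3], whose proof uses only vanishing of line bundle cohomology and works over any field. By uniqueness the lift commutes with the torus.

We obtain a graded endomorphism $\varphi$ of $W$ and $B$ over $\mathbb F$ that commutes with each $K_k$. Let $\varphi(t',t)$ be the coefficient of $t'$ in $\varphi(t)$. The commutation relations say that $\varphi(t',t)$ is unchanged up to sign when the pair moves in parallel, and that it vanishes on the two kinds of pairs in the definition of irreducibility. So $\varphi$ is diagonal. Adjacent triangles have equal diagonal entries, and $\tilde\Omega$ is connected, so $\varphi$ is a scalar. Since $U=\sum\alpha_iW$, the whole lift is a scalar. $\square$

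## 4. The determinant of a rigid Fuchsian system

This section does not involve tilings. Let $V_0$ be a free $\mathfrak o$-module of rank $d$ with three flags $V_0=V_{i0}\supset V_{i1}\supset\cdots\supset0$, whose quotients $V_{i,a-1}/V_{ia}$ are free of ranks $\mu_{ia}$. Assume that
$$\sum\mu_{ia}^2=d^2+2,\quad\text{and only scalars preserve the three flags over }\mathbb F.\tag{4.1}$$

For each $\theta$ with $\sum\mu_{ia}\theta_{ia}=0$ there are unique endomorphisms $A_i$ with $A_1+A_2+A_3=0$ such that $A_i$ preserves the $i$-th flag and acts on its quotients by the scalars $\theta_{ia}$. Indeed, let $\mathfrak p_i$ be the stabilizer of the $i$-th flag. By (4.1), the map $\operatorname{End}V_0/\mathfrak o\to\bigoplus\operatorname{End}V_0/\mathfrak p_i$ is injective over $\mathbb F$, and the two ranks agree. Its transpose identifies the direct sum of the three nilradicals with the endomorphisms of trace zero, which gives the claim.

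Fix an $\mathfrak o$-point $\theta^\circ$ of the hyperplane $\sum\mu\theta=0$. Let $\mathcal R$ be the local ring of the hyperplane at the reduction of $\theta^\circ$, and $\mathbb K$ its field of fractions. In this section $\theta$ is the generic point, and $\approx$ means equality up to a unit of $\mathcal R$.

We use the following notion of determinant. Let $\mathcal H$ be a space of Laurent series $\sum_{c,k}v_{c,k}$. Here $c$ runs over finitely many blocks, and $v_{c,k}$ lies in a copy of a finite-dimensional space $H_c$ with a chosen *volume* (a generator of $\det H_c$). Let $\Lambda_n$ consist of the series with $k\ge n_c$, and let $\mathcal N$ be a complement of $\Lambda_0$. If $\sum n_c\dim H_c=0$, projection along $\mathcal N$ gives a map
$$\Lambda_n/\Lambda_N\to\Lambda_0/\Lambda_N\qquad(N\gg0).$$
Let $D(n)$ be its determinant, up to sign. Put
$$Q(z,n)=z^nH(z,n)=\pm H(-z,-n),\qquad\text{so that}\quad Q(z,n+1)=(z)_{k}\big|_{k=n+1}\,Q(z,n).\tag{4.2}$$
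Three rules follow from the definition.

- **(R1)** Multiplying the $(c,k)$-coordinates by $(z)_{k+1}$ for all $k$ multiplies $D(n)$ by $Q(z,n_c)^{\dim H_c}$. Multiplying the volume of $H_c$ by $J$ multiplies $D(n)$ by $J^{-n_c}$.
- **(R2)** Suppose an automorphism preserves $\mathcal N$, carries every $\Lambda_n$ to $\Lambda_{n+n'}$, and acts by units on the graded pieces. Then $D(n+n')\approx D(n)D(n')$.
- **(R3)** If $n_c=0$, we may eliminate the block $c$: keep only the elements of $\mathcal N$ with no negative $c$-part, and forget their $c$-part.

Now let $t_1,t_2,t_3$ be $0,1,-1$, and let $\nabla=\frac d{dt}+\sum A_i/(t-t_i)$. Take for $\mathcal N$ the $V_0$-valued rational functions with poles only at the $t_i$ and $\infty$. Take for $\mathcal H$ the direct sum of the spaces of Laurent series at these four points.

The blocks at $t_i$ are the eigenspaces of $A_i$, with volumes induced by the flag. Put $u=t-t_i$. For $v$ in the $\theta_{ia}$-eigenspace there is a unique series $y_v=v+O(u)$ with
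$$\nabla(u^ky_v)=(k+\theta_{ia})u^{k-1}y_v.$$
The $k$-th copy of the block consists of the series $u^ky_v$. At infinity there is one block $V_0$, with copies $t^{-1-k}y_v$, where $y_v=v+O(1/t)$ is defined in the same way. We set $n_\infty=0$.

**Proposition 4.1.** *Let the $n_{ia}$ be integers with $\sum\mu_{ia}n_{ia}=0$, and let $\omega$ be as in Section 2. Then the procedure of Section 2, applied to the labels $\ell_{ia}=(\theta_{ia},n_{ia},\omega_{ia})$ with $h=0$, ends at $d=1$, and $D(n)$ is $\approx$ the product of the factors (2.3).*

To prove this we enlarge the class of objects, following [9]. Consider the star-shaped graph with central vertex 0 and leg vertices $(i,a)$, $a\ge1$. Give its vertices the labels
$$\lambda_0=\textstyle\sum_i\ell_{i1},\qquad \lambda_{(i,a)}=\ell_{i,a+1}-\ell_{ia},$$
and write $\lambda_v=(\theta_v,n_v,\omega_v)$.

A *module* $M$ consists of free $\mathcal R$-modules $V_v$, with an inward map $\iota$ and an outward map $o$ along each edge, subject to one relation at each vertex $v$. Let $\tilde V$ be the direct sum of the spaces adjacent to $v$. Let $\mathsf a:V_v\to\tilde V$ collect the maps leaving $v$. Let $\mathsf b:\tilde V\to V_v$ collect those entering $v$, with a minus sign on $o$. The relation is $\mathsf{ba}=-\theta_v$.

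Call $M$ *stable* if $\omega(N)=\sum\omega_v\dim N_v>0$ for every proper nonzero submodule $N$ of $M\otimes\mathbb F$.

Our flags form a module, with $\iota$ the inclusions and $o=A_i-\theta_{ia}$ on $V_{i,a-1}$. It is stable, by an argument of Schofield [22]. Regard the flags over $\mathbb F$ as a quiver representation $F$, using only the maps $\iota$, and let $\langle\,,\rangle$ be the Euler form. By (4.1), $\operatorname{End}F=\mathbb F$ and $\langle F,F\rangle=1$, so $\operatorname{Ext}^1(F,F)=0$. For a proper nonzero subrepresentation $N$ it follows that
$$\operatorname{Ext}^1(N,F/N)=0,\qquad \operatorname{Hom}(F/N,N)=0,\qquad \operatorname{Ext}^1(F/N,N)\ne0.$$
With the unperturbed $\omega$ of (2.2), this gives $\omega(N)=\langle N,F/N\rangle-\langle F/N,N\rangle\ge1$. The inequality $\omega(N)>0$ survives a small perturbation.

Suppose $M$ is stable and not concentrated at $v$. Its *reflection* $M'$ at $v$ is defined as follows.

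- If $\omega_v<0$, then $\mathsf a$ is injective over $\mathbb F$, since its kernel is a submodule. Put $V'_v=\operatorname{coker}\mathsf a$, and let $\mathsf b'$ be the projection.
- If $\omega_v>0$, then dually $\mathsf b$ is surjective. Put $V'_v=\ker\mathsf b$, and let $\mathsf a'$ be the inclusion.

In both cases the remaining map is defined by $\mathsf a'\mathsf b'=\mathsf{ab}+\theta_v$. This gives a module in which $\lambda_v$ has changed sign and has been added to the adjacent labels. At a leg vertex, two neighboring blocks are interchanged. At the center, labels and multiplicities change as in Section 2. Reflecting twice gives back $M$.

**Lemma 4.2.** *The module $M'$ is stable.*

*Proof.* By duality assume $\omega_v<0$. Let $N'$ be a proper nonzero submodule of $M'\otimes\mathbb F$, and let $\tilde N$ be its part in $\tilde V$. Replacing $N'_v$ by $N_v=\mathsf a^{-1}\tilde N$ gives a submodule $N$ of $M\otimes\mathbb F$. We have
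$$\dim N_v=\dim\tilde N-\dim\mathsf b'\tilde N\ge\dim\tilde N-\dim N'_v,$$
so $\omega'(N')\ge\omega(N)$. The submodule $N$ is proper, because $\mathsf b'$ is surjective. If $N\ne0$ we are done. If $N=0$, then $N'$ is concentrated at $v$, where $\omega'_v>0$. $\square$

Reflections preserve the genericity of $\theta$ and $\omega$, as well as the equality in (4.1), which says that the Tits form of the dimension vector is 1.

If $V_0\neq0$, the maps $\iota$ are injective over $\mathbb K$. Indeed, the kernels of their composites into $V_0$ form a submodule supported on the legs. Taking traces in the relations gives $\sum\theta_v\dim N_v=0$ for this submodule, so it vanishes by genericity.

Each such module therefore defines a Fuchsian system, with $A_i=\iota o+\theta_{i1}$, and a determinant $D(M)$. The volume of the block $(i,a)$ is the quotient of generators of $\det V_{i,a-1}$ and $\det V_{ia}$. Define
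$$\tau(M)=D(M)\prod_i\ \prod_{a<b,\ \omega_{ib}>\omega_{ia}}(\theta_{ib}-\theta_{ia})^{\mu_{ib}(n_{ib}-n_{ia})}.\tag{4.3}$$

**Lemma 4.3.** *A reflection at a leg vertex gives $\tau(M')\approx\tau(M)$.*

*Proof.* Let $v=(i,a)$. By symmetry assume $\omega_v>0$. The two Fuchsian systems are the same, so only the volumes change. Split the exact sequence
$$0\to V'_{ia}\to V_{i,a-1}\oplus V_{i,a+1}\to V_{ia}\to0$$
into eigenspaces of $A_i$. It preserves volumes on all of them except the block $a+1$, where the second map is multiplication by $\pm\theta_v$. Hence the volume of the old block $a$ is multiplied by $\theta_v^{\mu_{i,a+1}}$, and that of the old block $a+1$ is divided by it. By (R1), $D$ is multiplied by $\theta_v^{\mu_{i,a+1}n_v}$. This is exactly the factor that disappears from (4.3). $\square$

For a label $\ell=(\theta,n,\omega)$ write $Q(\ell)=Q(\theta,n)$.

**Lemma 4.4.** *Consider a reflection at the center, with $V_0$ and $V'_0$ of positive ranks $d$ and $d'$. Write $\lambda=\lambda_0=(\rho,r,\omega_0)$, and let $J$ be the determinant of $(\mathsf a,\mathsf a'):V_0\oplus V'_0\to\tilde V$. Then*
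$$\frac{D(M)}{Q(\lambda)^d}\prod_{i,\ a>1}Q(\ell_{ia}-\ell_{i1})^{\mu_{ia}}\ \approx\ J^{-r}\,\frac{D(M')}{Q(-\lambda)^{d'}}\prod_{i,\ a>1}Q(\ell_{ia}-\ell_{i1}+\lambda)^{\mu_{ia}}.\tag{4.4}$$

*Proof.* Subtracting $\theta_{i1}$ from $A_i$ multiplies the series $y_v$ by scalar series with constant term 1, and does not change $D$. So we may take $A_i=\iota o$ and $\sum A_i=-\rho$. Until the end of the proof, $\theta_{ia}$ stands for $\theta_{ia}-\theta_{i1}$.

Apply (R2) to multiplication by $\prod(t-t_i)^{n_{i1}}$. The extra determinant is a unit, because this automorphism is defined over $\mathcal R$. We may thus replace $n_{ia}$ by $n_{ia}-n_{i1}$, and $n_\infty$ by $r$. Now eliminate the blocks $(i,1)$ by (R3). This leaves a subspace
$$\mathcal N_1\subset\mathcal H_1=\mathcal H_{\rm fin}\oplus V_0((1/t)).$$
The operators $t$ and $\nabla$ act on $\mathcal H_1$ and preserve $\mathcal N_1$, and $\nabla$ is invertible on $\mathcal H_1$.

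For $w=(w_i)\in\tilde V=\bigoplus V_{i1}$ put $f_w=\sum\iota w_i/(t-t_i)\in\mathcal N_1$. Let $T$ act as $t_i$ on $V_{i1}$, and let $C=\mathsf{ab}$. Then $\nabla(tf_w)=\nabla f_{Tw}+f_{Cw}$. Hence the map
$$\mathcal M=\tilde V[\xi^{\pm1}]\to\mathcal H_1,\qquad \xi^kw\mapsto\nabla^kf_w,$$
commutes with $t$ if we let $t$ act on $\mathcal M$ as $T-\partial_\xi+C/\xi$.

*At $\xi=\infty$,* this map extends to an isomorphism $\tilde V((1/\xi))\to\mathcal H_{\rm fin}$. For $w$ in the block $(i,a)$, let $\hat w=w+O(1/\xi)$ be the preimage of $u^{-1}y_w$. It is the only eigenvector of $\xi(t-t_i)$ with leading term $w$. Moreover,
$$\xi^{-1-k}\hat w\mapsto u^ky_w/(\theta_{ia})_{k+1}.$$

*At $\xi=0$,* note that $C$ has eigenvalue $-\rho$ on $\mathsf aV_0$, and eigenvalue 0 on $\ker\mathsf b=\mathsf a'V'_0$. For $w$ in either eigenspace there is a unique eigenvector $\hat w=w+O(\xi)$ of $\xi t$. The eigenvalue of $\xi^k\hat w$ is $-\rho-k$ or $-k$, respectively. Compare these with the eigenvalues $-\rho-k$ of $\nabla t$ on $V_0((1/t))$. The continuous extension $\tilde V((\xi))\to V_0((1/t))$ kills the second block, and for $w=\mathsf av$ it gives
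$$\xi^k\hat w\mapsto\pm(\rho)_{k+1}\,t^{-1-k}y_v.$$

Use the vectors $\xi^{-1-k}\hat w$ and $\xi^k\hat w$ as $k$-th copies of blocks in $\tilde V((1/\xi))\oplus\tilde V((\xi))$. Then $\mathcal M$ is a complement of $\Lambda_0$. Let $D^*$ be the resulting determinant.

The elements of $\mathcal M$ with no negative $V'_0$-part form the space $\sum_{j\ge0}t^j\tilde V[\xi]$. This is because $t$ lowers $k$ by one and multiplies by the eigenvalue, which vanishes only for $k=0$ in the block $V'_0$. The image of this space lies in $\mathcal N_1$ and is a complement of $\Lambda_0$, so it equals $\mathcal N_1$. By (R1) and (R3), the left side of (4.4) is therefore $\approx D^*$, with shifts
$$n_{ia}-n_{i1}\ \text{ on }(i,a),\qquad r\ \text{ on }V_0,\qquad 0\ \text{ on }V'_0.$$

Passing to $M'$ replaces $C$ by $C+\rho$. This adds a constant to $\xi t$ and to $\xi(t-t_i)$, and leaves every $\hat w$ unchanged. So the right side of (4.4), without $J^{-r}$, is $\approx$ the same $D^*$, with shifts $n_{ia}-n_{i1}+r$, $0$ and $-r$.

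The two sets of shifts are related by multiplication by $\xi^r$. For $r=1$, the extra determinant in (R2) expresses a basis of $\tilde V$ in terms of the images under $(\mathsf a,\mathsf a')$ of bases of $V_0$ and $V'_0$, so it is $J^{-1}$. In general it is $J^{-r}$. $\square$

*Proof of Proposition 4.1.* Initially $\omega$ decreases along each list, so $\tau=D$.

Suppose $d>1$. By Lemma 4.3 we may move a block of maximal multiplicity to the front of each list. Since $d\sum_i\mu_{i1}\ge\sum\mu_{ia}^2>d^2$, the reflection at the center has rank $d'=d-\Delta<d$. Also $d'\ge1$. Otherwise the new dimension vector would be supported on the legs, where Tits form 1 forces it to be a root of type $A$, and reflecting back would give $d\le1$.

The exact sequence defining $V'_0$ gives $J\approx\rho^{d'}$ if $\omega_0<0$, and $J\approx\rho^d$ if $\omega_0>0$. By (4.2), in both cases
$$J^{-r}Q(\lambda)^d/Q(-\lambda)^{d'}\approx[\lambda]^{\Delta}.$$
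Again by (4.2), $Q(\ell)=\pm[\ell]$ if $\omega<0$, and $Q(\ell)=\theta^n[\ell]$ if $\omega>0$. These extra powers are exactly the factors with $a=1$ in (4.3), and the factors with $a>1$ are the same for $M$ and $M'$. So (4.4) says that $\tau(M)/\tau(M')$ is $\approx$ the factor (2.3).

When $d=1$, move the nonempty blocks to the front. Then all leg spaces vanish, the product in (4.3) is 1, and $D\approx1$, by the use of (R2) made at the start of the previous proof. $\square$

## 5. The proof of Theorem 2.1

Let $\pi:Y\to X=Y/\Gamma\cong\mathbb P^1_{\mathfrak o}$ be the quotient map. We single out three points of $Y$:

- the point $x_3=0$;
- the point $x_1=x_2$;
- the point $x_1=0$ if $|\Gamma|=2$, and a zero of $q=x_1x_2+x_2x_3+x_3x_1$ if $\Gamma=S_3$.

Their stabilizers have the orders $e$ of Section 2. Their images in $X$ are distinct modulo $p$, so we may take these to be $t_1,t_2,t_3$.

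Let $\mathcal L\cong\mathcal O_Y(-1)$ be the sheaf of homogeneous functions of degree $\nu-1$ that are $q^{\nu/2}$ times a regular one. Put
$$\mathcal E=(\pi_*E|_Y)^\Gamma,\qquad \mathcal E^\circ=(\pi_*(V\otimes\mathcal L))^\Gamma .$$
These bundles agree away from the $t_i$. Since $\mathcal E^\circ$ has no cohomology, it is $V_0\otimes\mathcal O(-\infty)$ for a free module $V_0$ of the same rank as $V$.

*Local bases.* At the first point use the coordinate $\eta=x_3/(x_1-x_2)$. For an eigenvector $v\in V$ of $(12)$, the section $v\,\eta^k(x_1-x_2)^{\nu-1}$ is invariant exactly when the eigenvalue is $-(-1)^k$. Choose an eigenbasis adapted to $F^3$. By Lemma 3.3, the least admissible exponents $k\ge c$ are the heights in the first list, with the stated multiplicities.

At the second point use $\eta=(x_1-x_2)/x_3$. Here $v\,\eta^kx_3^{\nu-1}$ is invariant when the eigenvalue is $(-1)^k$, which gives the second list.

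At the third point, Lemma 3.3(a) gives the third list if $|\Gamma|=2$. If $\Gamma=S_3$, let $\eta$ be the ratio of the two linear forms on $Y$ that are eigenvectors of a 3-cycle. Then the vectors fixed by the 3-cycle occur for $k\equiv1-\nu\pmod3$, and Lemma 3.3(c) gives the third list.

In all cases the exponents $k$ give a local basis of $\mathcal E$, and the exponents $k^\circ$ give a local basis $\sigma_v$ of $\mathcal E^\circ$. Since $\eta^e$ is a unit times $u=t-t_i$, the bundle $\mathcal E$ has the local basis $u^n\sigma_v$.

*Flags.* The values at $t_i$ of the $\sigma_v$ in the final segments of list $i$ span a flag in $V_0$. We check (4.1). The equality is $\delta=0$.

Let an endomorphism of $V_0\otimes\mathbb F$ preserve the three flags. At $t_i$ it does not lower $k^\circ$. Since the values of $k^\circ$ differ by less than $e$, it pulls back to a regular equivariant endomorphism of $V\otimes\mathcal L$ over $\mathbb F$. This is a constant equivariant endomorphism of $V\otimes\mathbb F$. For each fixed $k^\circ$ it preserves the order by $c$, so by equivariance it preserves all three filtrations $F^i$. By Lemma 3.4 it is a scalar.

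*The connection.* Let $g=(x_1x_2x_3)^{(\nu-1)/3}$ if $\Gamma=S_3$, and $g=x_3^{-1}$ otherwise. The connection $d-dg/g$ on $V$-valued functions of degree $\nu-1$ is invariant. It descends to a logarithmic connection on $\mathcal E^\circ$. Add a scalar logarithmic form with poles at $t_1$ and $\infty$, so that it becomes regular at $\infty$ on $\mathcal E^\circ(\infty)$.

The result has the form $\nabla$ of Section 4, with $\sum A_i=0$. It is diagonal in each basis $\sigma_v$. Its exponents $\theta^\circ$ lie in $\mathfrak o$, and are the numbers $k^\circ/e$ up to a constant for each list. These constants do not affect (2.3). By uniqueness, this connection is the member $\theta=\theta^\circ$ of the family in Section 4.

*Specialization.* We show that $D(n)$ is regular at $\theta^\circ$. The eigenvalues of $A_i(\theta^\circ)$ differ by less than 1. So the gauge transformation $\Phi=I+O(u)$ taking $\nabla$ to $d/du+A_i/u$ is regular at $\theta^\circ$, and we have $y_v=\Phi v$.

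Group together the blocks with equal $k^\circ$. The spectral projections of $A_i(\theta)$ onto these groups are regular at $\theta^\circ$. Apply them to the vectors $\sigma_v(t_i)$. An eigenbasis of $A_i(\theta)$ is obtained from the resulting basis by adding to each vector multiples of later vectors in its group. Within a group $n$ weakly decreases, so this unitriangular change affects neither $\Lambda_n$ nor $D(n)$. Hence $D(n)$ can be computed in bases that are regular at $\theta^\circ$.

At $\theta^\circ$ these bases are the $u^k\sigma_v$, up to scalar series with constant term 1, which again do not affect $D(n)$. In the bases $u^k\sigma_v$ the map $\Lambda_n/\Lambda_N\to\Lambda_0/\Lambda_N$ is defined over $\mathfrak o$. Its kernel and cokernel are $H^0(X,\mathcal E)$ and $H^1(X,\mathcal E)$, which by Lemma 3.2 are the kernel and cokernel of $K^\Gamma$. Since $\Omega$ is balanced, the matrix is square, that is, $\sum\mu n=0$. By Lemma 3.1, the value of $D(n)$ at $\theta^\circ$ is $\operatorname{M}(\Omega)$ times a unit of $\mathfrak o$.

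By Proposition 4.1, the product of the factors (2.3) is a rational function of $\theta$ over $\mathbb Q$ that is regular at $\theta^\circ$. Its value there is also $\operatorname{M}(\Omega)$ times a unit of $\mathfrak o$. Approaching along $\theta^\circ+h\omega$ shows that this value is $\pm\Pi(\Omega)$. Thus $\operatorname{M}(\Omega)$ and $\Pi(\Omega)$ have the same $p$-adic valuation for every $p\nmid|\Gamma|$, which proves (2.4). $\square$

## 6. Examples, and the proof of Theorem 2.2

Suppose $\Omega$ lies in a $120^\circ$ sector between two mirrors, and let $\Omega^*$ be its reflection in the bisector. Overlaps in $\tilde\Omega$ come only from $\Omega\cap\Omega^*$. So $\Omega$ is irreducible if this intersection has connected interior and part of its boundary is a side of $\Omega$ running through the interior of $\Omega^*$. Indeed, by symmetry a side of $\Omega^*$ of the same color then runs through the interior of $\Omega$.

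This test applies to the last four regions in the table below, when they are not symmetric. The first two have no overlaps. In the table all walls have the same sign, and the side lengths are generic.

| Region | Partitions | $\delta$ |
|---|---|---|
| Hexagon with one corner cut off [20][6] | $(1^3),(2,1),(1^3)$ | 0 |
| Half hexagon with $r$ equally oriented triangular dents in its wall (cf. [4]) | $(1^{r+2}),(r+1,1),(1^{r+2})$ | 0 |
| $H_{\rm a}(a,b,c)$ of [6] | $(1^6),(4,2),(2^3)$ | 0 |
| $D_{x,y,m}$ of [5], and $N_{s,y,m}$ | $(2,1^4),(3,3),(2^3)$ | 0 |
| $D_{x,y,z,m}$ of [5] | $(4,2,1^6),(6,6),(4^3)$ | 0 |
| $H_{\rm a}(a,b,c)$ with a dent in each wall | $(2^3,1^6),(8,4),(4^3)$ | 0 |

In the last row the dents are halves of two congruent triangles, symmetric about the walls, which point away from the intersection of the mirrors and are equally far from it. This five-parameter family appears to be new.

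If only one of the two walls of $H_{\rm a}(a,b,c)$ or $D_{x,y,m}$ is weighted, the partitions become $(1^6),(3,3),(2^3)$, and $\delta=1$. These are exactly the weightings of these regions for which no product formula was found in [6].

To pass from Theorem 2.1 to exact formulas we use Barnes' function $G$. Recall that $G(1+x)$ is entire, and that its zeros are $x=-k$, of order $k$, for $k\ge1$.

**Lemma 6.1.** *Let $\Omega_s$ satisfy the hypotheses of Theorem 2.1 for all large $s$ in an arithmetic progression. Suppose that $\mu,\theta,\omega$ do not depend on $s$, that the $n$'s are affine in $s$, and that $\operatorname{M}(\Omega_s)$ is a nonzero polynomial in $s$. In the product of the factors (2.3), drop the brackets with constant $n$. Replace the others by $G(1\pm(\theta+n))$, choosing the sign so that the argument increases with $s$. Then the resulting function $g(s)$ has the same zeros as $\operatorname{M}(\Omega_s)$, with the same multiplicities.*

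*Proof.* Let $l$ be the difference of the progression, and put $f^\sharp(s)=f(s+l)f(s-l)/f(s)^2$. For step 1 in $n$, the second quotients of $H(z,n)$ and of $G(1\pm(z+n))$ are $z+n$ and $\pm(z+n)$. Hence $g^\sharp$ is a rational function over $\mathbb Q$, and $\Pi^\sharp=\pm g^\sharp$ for large $s$ in the progression.

By Theorem 2.1, the rational function $\operatorname{M}^\sharp/g^\sharp$ takes only values $\pm2^a3^b$ there. The values of a nonconstant rational function on an arithmetic progression involve infinitely many primes, so it is constant.

Thus the order of vanishing of $\operatorname{M}/g$ has second difference zero, with step $l$. This order is zero when the real part of $s$ is large, hence everywhere. $\square$

*Proof of Theorem 2.2.* Encode tilings by paths of lozenges from the base to the horizontal steps of the two zigzag lines. The Lindström–Gessel–Viennot theorem expresses $\operatorname{M}(N_{s,y,m})$, up to sign, as a determinant with columns $0\le j<y+m$ and rows
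$$\binom{s+i+1}{2i+1-j}\quad(0\le i<y),\qquad \binom{s+i+1}{2i+1-(y+m-1-j)}\quad(0\le i<m).$$
This is a polynomial in $s$. In the Laplace expansion along the first $y$ rows, the unique term of highest degree uses the first $y$ columns. The Vandermonde determinant gives
$$\det\big(1/(2i+1-j)!\big)_{0\le i,j<y}=\prod_{i<y}\frac1{(2i+1)!!},$$
so the leading coefficient is the constant in (2.5). It remains to find the zeros.

Place the region in the sector $x_3\ge\max(x_1,x_2)$, with negative walls. The two lower sides are black and have the same odd position $c$, where $\nu-3c=2s+2y+2m+1$. The sides of the notch are white, at $c+2y$ and $c+2m$. The base is at $c+2s+y+m+1$. Since $y\neq m$, the irreducibility test applies. Lemma 6.1 applies with $l=3$.

Denote the labels in the three lists by $\alpha_0$ (of multiplicity 2), $\alpha_1,\dots,\alpha_4$; by $\beta_1,\beta_2$; and by $\gamma_1,\gamma_2,\gamma_3$. In the first three steps choose the blocks that started as $(\alpha_0,\beta_1,\gamma_3)$, $(\alpha_4,\beta_2,\gamma_1)$ and $(\alpha_3,\beta_1,\gamma_2)$. Two more steps reach $d=1$. After cancellation, using $[\ell]=[-\ell]$ and $\sum\mu\ell=0$, the product is
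$$\frac{\displaystyle\prod_{i,k}[\alpha_0+\beta_i+\gamma_k]\prod_{j\ge1,\ k<l}[\alpha_0+\alpha_j+\beta_1+\beta_2+\gamma_k+\gamma_l]\prod_{1\le i<j}[\alpha_0+\alpha_i+\alpha_j+2\beta_1+\beta_2+\gamma_1+\gamma_2+\gamma_3]}{\displaystyle[\beta_1-\beta_2]^3\prod_{0\le i<j}[\alpha_i-\alpha_j]\prod_{k<l}[\gamma_k-\gamma_l]^2}.$$

Put $\sigma=(s+y+m)/3$ and $S=s+(y+m)/2$. After moving the constant $c/2$ from the first list to the third, the values of $\theta+n$ are
$$\alpha:\ 0,\ y+\tfrac12,\ m+\tfrac12,\ S+\tfrac12,\ S+1;\qquad \beta:\ 0,\ \tfrac12;\qquad \gamma_k:\ -\sigma-\tfrac k3 .$$
So the factors $G(1+x)$ in the numerator of $g$ have $x$ in the five sets
$$\sigma+\tfrac16\{-1,1,2,3,4,6\},\qquad \sigma-\tfrac{y+m}2+\tfrac16\{-4,-2,-1,0,1,3\},$$
$$2\sigma-y+\tfrac13\{0,1,2\},\qquad 2\sigma-m+\tfrac13\{0,1,2\},\qquad s+\tfrac12\{0,1\}.$$
Those in the denominator have $x$ in the three sets
$$S+\tfrac12\{1,2\},\qquad S-y+\tfrac12\{0,1\},\qquad S-m+\tfrac12\{0,1\}.$$

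These sets contain an integer only if $s=-j/2$ with $j\in\mathbb Z$, and then each contains exactly one. Summing the resulting orders of vanishing against $q^j$, the eight sets give the eight terms of (2.6), in order. Lemma 6.1 completes the proof. $\square$

## 7. Concluding remarks

The intricacy of the formula of [5] reflects the rank, 12, of the rigid system behind it. Its factors in steps of 2 and 3 come from the branch points of $Y\to Y/S_3$.

The shift $x\mapsto x-\frac12$ noted at the end of [5], for which Condon [7] proved a general analogue with one wall, is already visible in the first list. Measured from the position of the notch, the heights for $D_{x,y,z,m}$ that involve $x$ are $2x-2y+3z+1$ and $2x+m-y+z+1$, together with their successors. Making both walls positive lowers these by 1 and leaves the other heights unchanged.

Three questions remain open. It would be good to have closed expressions for the exponents $a$ and $b$ in (2.4). One would also like to know which families of positive defect have product formulas. Finally, free boundaries lead to Pfaffians, and it is natural to ask for a similar criterion for them.
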